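\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\operatorname{D}}
\newcommand{\Db}{\operatorname{D}^{\textnormal{b}}_{\textnormal{fg}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\op}{\textnormal{op}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
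\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\title{Almost commutativity implies strong generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be any quotient of the enveloping algebra of a finite-dimensional Lie algebra over a field of characteristic zero. We show that the bounded derived category of finitely generated $A$-modules has a strong generator and is smooth. The same holds for Lie algebroids on affine varieties and for Harish-Chandra algebras. This carries theorems of Rouquier, Lunts, and Elagin--Lunts--Schn\"urer to rings that are far from finite over their centers. The proof combines averaging over inner group actions, the Springer sheaf, and Mackey's reduction to a stabilizer.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

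An object of a triangulated category is a strong generator, in the sense of Bondal and Van~den~Bergh~\cite{BVdB}, if every object can be built from it using a bounded number of cones. Having one is the finiteness property that replaces finite global dimension when a ring or a scheme is singular.

In the commutative case its existence is well understood. Rouquier~\cite{Rouquier} established it for the bounded derived category of a separated scheme of finite type over a perfect field, and Lunts~\cite{Lunts} showed that this category is even smooth. After work of Neeman~\cite{Neeman}, Aoki~\cite{Aoki} obtained strong generators for all separated noetherian quasiexcellent schemes of finite dimension. There are noncommutative versions: see~\cite{ELS} for algebras that are finite over a finitely generated center, and~\cite{DLM} for coherent algebras on schemes.

All of these results depend on the geometry of the center, through induction on its closed subsets or descent from a regular cover. For the algebras of Lie theory in characteristic zero, that geometry may be absent. For instance, the quotient of $U(\fr{sl}_2)$ at the singular central character has infinite global dimension~\cite{Stafford}, but it is a simple ring, so there is no singular locus on which to induct. Our result covers such algebras.

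\begin{theorem*}
Let $A$ be an almost commutative algebra or a Harish-Chandra algebra over a field~$k$ of characteristic zero. Then the bounded derived category $\Db(A)$ of finitely generated $A$-modules has a strong generator and is smooth over~$k$.
\end{theorem*}

The two classes are defined in Section~\ref{s_def}. The first contains $U(\fr{g})/I$ for \emph{every} finite-dimensional Lie algebra~$\fr{g}$ and \emph{every} two-sided ideal~$I$. The second contains all quotients of enveloping algebras of quasireductive Lie superalgebras, and all algebras finite over a finitely generated center. As a consequence, an algebra in either class that has finite global dimension is homologically smooth (Corollary~\ref{c_gldim}).

As in \cite{Rouquier,Lunts,ELS}, the aim is to build bimodules from external tensor products. In Section~\ref{s_dec} we show that arbitrary filtered colimits and field extensions may be used in doing so. In place of regular covers we use averaging over groups that act by inner derivations (Section~\ref{s_av}). The Springer sheaf then reduces the reductive case to category~$\cl{O}$. The idea of inverting unipotent averaging by means of this sheaf comes from the theory of character sheaves~\cite{MV}, and was applied to categorical representations in~\cite{BGO}. Sections~\ref{s_red} and~\ref{s_main} remove the solvable radical, following the Mackey-type induction that Blattner, Dixmier, and Duflo developed for simple modules and primitive ideals; see \cite{Blattner} and \cite[Chapters~5 and~10]{Dixmier}.

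Our argument needs a ground field, so it complements Aoki's theorem and does not contain it. We do not know whether the Main Theorem holds for every filtered deformation of a finitely generated commutative algebra.

\subsection*{Convention}

All fields have characteristic zero. Algebras and unadorned tensor products are over~$k$, and we write $A_K=A\otimes K$ for a field extension $K/k$. Modules are left modules and need not be finitely generated. We regard the derived category $\D(A)$ and its subcategory $\Db(A)$ as dg categories.

\section{Basic definitions}\label{s_def}

For a collection $\cl{S}$ of objects of a triangulated category, $\thick(\cl{S})$ denotes the thick subcategory that it generates.

\begin{definition}
Let $\langle M\rangle_n$ consist of the summands of those objects that admit an $n$-step filtration whose pieces are finite sums of shifts of~$M$. Allowing arbitrary sums gives $\llangle M\rrangle_n$. We call $M$ a \emph{strong generator} if $\langle M\rangle_n$ is the whole category for some~$n$. A dg category is \emph{smooth} if its diagonal bimodule is perfect.
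\end{definition}

\begin{definition}
A \emph{quantization} is an algebra~$A$ that admits an exhaustive algebra filtration $0=A_{-1}\subset A_0\subset A_1\subset\dotsb$ for which $\gr A$ is a finitely generated commutative $k$-algebra. It is \emph{almost commutative} if the filtration can be chosen so that $\gr A$ is generated in degrees $0$ and~$1$.
\end{definition}

Quantizations are noetherian on both sides, and they are closed under tensor products and opposites. The classical definition of almost commutativity also requires $A_0=k$; it singles out the quotients of enveloping algebras of finite-dimensional Lie algebras. By allowing a larger~$A_0$ we include the quotients of enveloping algebras of coherent Lie algebroids on affine schemes of finite type.

\begin{definition}
Let $G$ be an affine algebraic group with Lie algebra~$\fr{g}$. An \emph{inner action} of $G$ on an algebra~$A$ is an algebraic action by automorphisms, together with an equivariant Lie homomorphism $\mu\colon\fr{g}\to A$ such that each $\xi\in\fr{g}$ acts on~$A$ as $[\mu(\xi),-]$. We call $A$ a \emph{Harish-Chandra algebra} if it has an inner action of a connected reductive group for which it is a finitely generated $U(\fr{g})$-module.
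\end{definition}

\begin{example}\label{e_hc}
Every quotient of the enveloping algebra of a semisimple Lie algebra is a Harish-Chandra algebra for the adjoint group. More generally, let $\fr{g}\oplus\fr{g}_1$ be a finite-dimensional Lie superalgebra such that the action of $\fr{g}$ on~$\fr{g}_1$ integrates to a connected reductive group~$G$ with Lie algebra~$\fr{g}$. Then every quotient of $U(\fr{g}\oplus\fr{g}_1)$ is a Harish-Chandra algebra. So is every algebra that is finite over a finitely generated center; take a torus acting trivially.
\end{example}

\begin{lemma}\label{l_hcq}
A Harish-Chandra algebra is a quantization.
\end{lemma}

\begin{proof}
Let $U_n\subset A$ be the image of the $n$th step of the standard filtration of $U(\fr{g})$. Choose a finite-dimensional $G$-stable subspace~$F$ that generates $A$ over $U(\fr{g})$. Since $[\mu(\fr{g}),F]\subset F$, we have $U_nF=FU_n$. Choose $m\geq1$ with $F\cdot F\subset U_{m-1}F$. Then $A_n=U_n+U_{n-m}F$ is an algebra filtration. Its associated graded algebra is generated by $\fr{g}$ in degree~$1$ and $F$ in degree~$m$, and these generators commute.
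\end{proof}

We will use the following special case of the existence theorem in~\cite{YZ}.

\begin{theorem}[Yekutieli--Zhang]\label{t_yz}
A quantization~$A$ has a dualizing complex. In particular, there is $\omega\in\Db(A\otimes A^{\op})$ such that $\RHom_A(-,\omega)$ and $\RHom_{A^{\op}}(-,\omega)$ are mutually inverse dualities between $\Db(A)$ and $\Db(A^{\op})$.
\end{theorem}

\section{Decomposability}\label{s_dec}

In this section $A$ and $B$ are arbitrary algebras.

\begin{definition}
A class $\cl{E}$ of $A\otimes B$-modules is \emph{complete} if it is closed under filtered colimits and contains every module that lies in $\thick(\cl{E})\subset\D(A\otimes B)$. An $A\otimes B$-module is \emph{decomposable} if it belongs to the smallest complete class containing the \emph{external products} $M\otimes N$, where $M$ is an $A$-module and $N$ is a $B$-module. We say that $A$ has the \emph{K\"unneth property} if, for every~$B$, all $A\otimes B$-modules are decomposable.
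\end{definition}

Decomposable modules are closed under summands and satisfy two-out-of-three in short exact sequences. For an extension $K/k$, we say that a module over $A\otimes B\otimes K=A_K\otimes_KB_K$ is \emph{decomposable over~$K$} if it satisfies the definition with ground field~$K$.

\begin{lemma}\label{l_formal}
\leavevmode
\begin{enumerate}
\item Consider an exact functor between module categories of the above kind, possibly over different ground fields, that preserves filtered colimits. If it sends external products to decomposable modules, then it preserves decomposability.
\item If every nonzero quotient of~$X$ has a nonzero decomposable submodule, then $X$ is decomposable.
\item If $K/k$ is finitely generated, then a module that is decomposable over~$K$ is decomposable over~$k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), the preimage of a complete class under such a functor is complete. For~(2), Zorn's lemma provides a maximal decomposable submodule, and the hypothesis forces it to be~$X$.

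For~(3), it suffices by~(1) to treat $M\otimes_KN$. The ring $K\otimes K$ is a localization of a smooth $k$-algebra, so $K$ is a perfect module over it. As $M\otimes N$ is free over $K\otimes K$, we obtain
\[
M\otimes_KN\simeq(M\otimes N)\Lotimes_{K\otimes K}K\in\thick(M\otimes N).\qedhere
\]
\end{proof}

The next lemma lets us turn commuting operators into scalars.

\begin{lemma}\label{l_par}
Let $S$ be a finitely generated commutative algebra and $X$ an $A\otimes B\otimes S$-module. Suppose that $Y\otimes_S\kappa(\fr{p})$ is decomposable over the residue field $\kappa(\fr{p})$ for every prime $\fr{p}\subset S$ and every $A\otimes B\otimes S$-subquotient~$Y$ of~$X$. Then $X$ is decomposable over~$k$.
\end{lemma}

\begin{proof}
Suppose not. Let $J\subset S$ be maximal among the ideals that annihilate some subquotient~$Y$ of~$X$ which is not decomposable. Then $J\neq S$. If $J_1J_2\subset J$ for ideals $J_1,J_2\supsetneq J$, then $J_2Y$ and $Y/J_2Y$ are decomposable by maximality, and hence so is~$Y$. Therefore $J=\fr{p}$ is prime.

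The $S/\fr{p}$-torsion submodule of~$Y$ is the filtered union of the kernels of the elements $s\notin\fr{p}$, so it is decomposable. Let $Y'$ be the quotient of $Y$ by this submodule. The map $Y'\to Y'\otimes_S\kappa(\fr{p})$ is injective, and its target is decomposable by the hypothesis and Lemma~\ref{l_formal}(3). Its cokernel is the filtered union of the modules $s^{-1}Y'/Y'\simeq Y'/sY'$, which are decomposable by maximality. Thus $Y'$, and then~$Y$, is decomposable, a contradiction.
\end{proof}

For finitely generated modules, the filtered colimits can be removed afterwards.

\begin{proposition}\label{p_fin}
Assume that $A$, $B$, and $A\otimes B$ are left noetherian. If $X$ is a finitely generated decomposable $A\otimes B$-module, then $X\in\thick(M\otimes N)$ for some finitely generated modules $M$ and~$N$.
\end{proposition}

\begin{proof}
Let $\cl{C}\subset\Db(A\otimes B)$ be the thick subcategory generated by the external products of finitely generated modules. Let $\cl{T}\subset\D(A\otimes B)$ consist of the objects~$Y$ such that every morphism $Z\to Y$ with $Z\in\Db(A\otimes B)$ factors through an object of~$\cl{C}$.

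We claim that $\cl{T}$ is thick. It is closed under shifts and summands. Consider a triangle $Y'\to Y\to Y''$ with $Y',Y''\in\cl{T}$, and a morphism $Z\to Y$ as above. Factor $Z\to Y''$ through $C''\in\cl{C}$, and let $Z'$ be the fiber of $Z\to C''$. The composite $Z'\to Y$ lifts to~$Y'$, and this lift factors through some $C'\in\cl{C}$. Then $Z\to Y$ factors through the homotopy pushout of $Z\leftarrow Z'\to C'$. That pushout is an extension of $C''$ by~$C'$, which proves the claim.

Every $Z\in\Db(A\otimes B)$ has a bounded above resolution by finite free modules, so $\Hom(Z,-)$ commutes with filtered colimits of modules. Hence the modules in~$\cl{T}$ form a complete class that contains all external products. In particular $X\in\cl{T}$. Applying this to the identity of~$X$ gives $X\in\cl{C}$. Only finitely many external products are needed to build~$X$, and we take direct sums of their factors.
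\end{proof}

\section{Averaging}\label{s_av}

Suppose that an affine algebraic group~$G$ has an inner action on~$A$. Let $\cl{D}$ be the ring of differential operators on~$G$. For $\xi\in\fr{g}$, write $\ell(\xi)$ and $r(\xi)$ for the left invariant and right invariant vector fields with value~$\xi$ at the identity~$e$. They commute with each other, and $\ell$ identifies $\cl{D}$ with $k[G]\otimes U(\fr{g})$.

\begin{definition}
The \emph{average} of an $A\otimes B$-module~$X$ is the space $X_G=k[G]\otimes X$ of regular maps $\varphi\colon G\to X$. The algebra $B$ acts through~$X$, and $a\in A$ acts by
\[
(a\varphi)(g)=(g^{-1}\cdot a)\,\varphi(g).
\]
We make $X_G$ a $\cl{D}$-module by the identification $X_G=\cl{D}\otimes_{U(\fr{g})}X$. Thus functions act by multiplication, and $\ell(\xi)$ acts as $\nabla_\xi=\ell(\xi)\otimes1+1\otimes\mu(\xi)$.
\end{definition}

\begin{lemma}\label{l_av}
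\leavevmode
\begin{enumerate}
\item The actions of $\cl{D}$ and $A\otimes B$ on~$X_G$ commute.
\item We have $X\simeq k\Lotimes_{k[G]}X_G\in\thick(X_G)$, where $k[G]\to k$ is evaluation at~$e$.
\item The element $\mu(\xi)\in A$ acts on $\cl{D}\otimes_{U(\fr{g})}X$ by right multiplication by $r(\xi)$ on~$\cl{D}$.
\item If $G$ is commutative, then $\nabla$ makes $X_G$ a module over $A\otimes B\otimes\Sym\fr{g}$, and $\nabla_\xi-\mu(\xi)$ acts as $\ell(\xi)\otimes1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\ell(\xi)$ sends the function $g\mapsto g^{-1}\cdot a$ to $g\mapsto-[\mu(\xi),g^{-1}\cdot a]$. So $\nabla_\xi$ commutes with~$a$, which gives~(1). Part~(2) holds because $X_G$ is free over $k[G]$ and $k$ is a perfect $k[G]$-module. For~(3), write $\Ad(g^{-1})\xi=\sum_if_i(g)\xi_i$. Then $r(\xi)=\sum_if_i\ell(\xi_i)$, and both operators send $f\otimes x$ to $\sum_iff_i\otimes\mu(\xi_i)x$. In~(4), the element $\mu(\xi)$ is $G$-invariant and therefore acts as $1\otimes\mu(\xi)$.
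\end{proof}

We first apply this to a torus.

\begin{lemma}\label{l_borel}
Let $A$ be a Harish-Chandra algebra for a split group~$G$. Fix a split maximal torus~$T$ and a Borel subgroup containing it. If $X$ is an $A\otimes B$-module on which each positive root vector acts locally nilpotently, then $X$ is decomposable.
\end{lemma}

\begin{proof}
Write $\fr{t}\subset\fr{b}$ for the Lie algebras of the two subgroups. By Lemma~\ref{l_av}(2), it suffices to treat~$X_T$. A positive root vector $e_\alpha$ acts on it as $\alpha^{-1}\otimes\mu(e_\alpha)$, hence locally nilpotently. The operators $\nabla_\xi-\mu(\xi)$ for $\xi\in\fr{t}$ are simultaneously diagonalizable by Lemma~\ref{l_av}(4). We apply Lemma~\ref{l_par} with $S=\Sym\fr{t}$ and rename the residue field~$k$. This reduces us to the case where $X$ is, in addition, a sum of weight spaces for~$\fr{t}$.

These conditions pass to quotients. By Lemma~\ref{l_formal}(2), it is enough to find a nonzero decomposable submodule when $X\neq0$. Take a weight vector $v\neq0$. By the Poincar\'e--Birkhoff--Witt theorem, $U(\fr{b})v$ is finite-dimensional. Let $F\subset A$ be a finite-dimensional $G$-stable subspace with $A=U(\fr{g})F$. Then $Av$ is generated over $U(\fr{g})$ by the finite-dimensional $\fr{b}$-submodule $F\cdot U(\fr{b})v$. So $Av$ is a quotient of a $\fr{g}$-module with a finite filtration by Verma modules. It therefore has finite length and finite-dimensional weight spaces.

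Choose a simple $A$-submodule $M\subset Av$. The division algebra $E=\End_A(M)^{\op}$ acts faithfully on a nonzero weight space of~$M$. It is thus finite-dimensional, and so separable, over~$k$. The $M$-isotypic part of~$X$ is the nonzero $A\otimes B$-submodule $M\otimes_E\Hom_A(M,X)$. By separability, it is a summand of the external product $M\otimes\Hom_A(M,X)$.
\end{proof}

To reach the modules of Lemma~\ref{l_borel}, we need the following standard fact.

\begin{theorem}[Borho--MacPherson]\label{t_springer}
Let $G$ be a split connected reductive group with flag variety~$\cl{B}$. For $x\in\cl{B}$, let $N_x$ be the unipotent radical of the corresponding Borel subgroup. Put
\[
\widetilde{N}=\{(g,x)\in G\times\cl{B}\mid g\in N_x\},
\]
and let $\pi\colon\widetilde{N}\to G$ be the projection. Then the right $\cl{D}$-module $\delta_e=k\otimes_{k[G]}\cl{D}$ is a direct summand of the direct image $\pi_+\omega_{\widetilde{N}}$.
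\end{theorem}

Over~$\mathbf{C}$ this is part of the decomposition of the Springer sheaf~\cite{BM}, read through the Riemann--Hilbert correspondence. Both objects are defined over~$\mathbf{Q}$, and the assertion says that the composition pairing
\[
\Hom(\delta_e,\pi_+\omega_{\widetilde{N}})\times\Hom(\pi_+\omega_{\widetilde{N}},\delta_e)\to\End(\delta_e)=k
\]
is nonzero. This pairing commutes with field extension, so the result holds over any~$k$.

\begin{theorem}\label{t_hc}
Every Harish-Chandra algebra has the K\"unneth property.
\end{theorem}

\begin{proof}
Let $X$ be an $A\otimes B$-module. It is a summand of $X\otimes K$ for any finite extension $K/k$, so by Lemma~\ref{l_formal}(3) we may assume that $G$ is split.

Let $\cl{F}$ be the right $D$-module on $G\times\cl{B}$ obtained as the direct image of $\omega_{\widetilde{N}}$ under the closed embedding. We compute its direct image on~$G$ by the relative Spencer complex and a finite affine cover of~$\cl{B}$; see \cite[Section~1.5]{HTT}. This represents $\pi_+\omega_{\widetilde{N}}$ by a bounded complex of right $\cl{D}$-modules whose terms are finite sums of modules
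\[
Q=\Gamma(G\times U,\cl{F})\otimes_{k[U]}\Gamma(U,\Lambda^jT_{\cl{B}}),
\]
with $U\subset\cl{B}$ affine open. Apply the functor $-\Lotimes_{\cl{D}}X_G$, which takes values in $\D(A\otimes B)$. It sends $\delta_e$ to~$X$ by Lemma~\ref{l_av}(2). By Theorem~\ref{t_springer}, $X$ lies in the thick subcategory generated by the objects $Q\Lotimes_{\cl{D}}X_G$.

The Chevalley--Eilenberg complex $\cl{D}\otimes\Lambda^\bullet\fr{g}\otimes X$ is a bounded free $\cl{D}$-resolution of~$X_G$. Hence $Q\Lotimes_{\cl{D}}X_G$ is bounded, and it suffices to prove that each
\[
H=\Tor_i^{\cl{D}}(Q,X_G)=H_i(Q\otimes\Lambda^\bullet\fr{g}\otimes X)
\]
is decomposable. The ring $S=k[U]$ acts on~$Q$ by $\cl{D}$-linear maps, so $H$ is an $A\otimes B\otimes S$-module. By Lemma~\ref{l_av}(3), the action of $\mu(\xi)$ on~$X_G$ lifts to the resolution as right multiplication by $r(\xi)$. Its action on~$H$ is therefore induced by that of $r(\xi)$ on~$Q$.

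Let $\nu=\sum_j\xi_j\otimes s_j\in\fr{g}\otimes S$ be a section of the vector bundle with fibers $\fr{n}_x=\operatorname{Lie}N_x$. The vector field $\theta=\sum_js_jr(\xi_j)$ generates the algebraic $\mathbf{G}_a$-action
\[
t\cdot(g,x)=(\exp(t\nu(x))g,\,x)
\]
on $G\times U$, which preserves~$\widetilde{N}$. Consequently $\theta$ acts locally nilpotently on the top forms on $\widetilde{N}\cap(G\times U)$, and $\ad\theta$ is locally nilpotent on the differential operators on $G\times U$. Those forms generate $\Gamma(G\times U,\cl{F})$ over these operators. So $\theta$ is locally nilpotent on~$Q$, and $\nu$ is locally nilpotent on~$H$.

Now let $K$ be a residue field of~$S$, with corresponding point $x\in\cl{B}(K)$, and let $Y$ be a subquotient of~$H$. Each element of $\fr{n}_x\subset\fr{g}_K$ is a scalar multiple of some $\nu(x)$, so it acts locally nilpotently on $Y\otimes_SK$. The Borel subgroup at~$x$ contains a split maximal torus of~$G_K$. Thus $Y\otimes_SK$ is decomposable over~$K$ by Lemma~\ref{l_borel}, and Lemma~\ref{l_par} finishes the proof.
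\end{proof}

\section{Reduction}\label{s_red}

Throughout this section, $A$ is an algebra with subspaces $R\subset L\subset A$ such that
\begin{itemize}
\item $R$ is a finitely generated commutative subalgebra;
\item $L$ is a Lie subalgebra that generates~$A$ as an algebra;
\item $LR\subset L$ and $[L,R]\subset R$.
\end{itemize}
These conditions are preserved by field extension.

\begin{definition}
Let $\fr{m}\subset R$ be an ideal with $R/\fr{m}=k$. Put $P=A/A\fr{m}$, and consider the Lie subalgebra
\[
L_{\fr{m}}=\{\xi\in L\mid[\xi,\fr{m}]\subset\fr{m}\}.
\]
Right multiplication by $\xi\in L_{\fr{m}}$ descends to~$P$. The \emph{reduction} $A(\fr{m})$ is the subalgebra of $\End_A(P)^{\op}$ generated by these operators.
\end{definition}

An element of $L_{\fr{m}}\cap L\fr{m}$ acts on~$P$ by zero. Therefore
\begin{equation}\label{e_dim}
\text{$A(\fr{m})$ is generated by a Lie subalgebra $\fr{l}\ni1$ with $\dim\fr{l}\leq\dim L/L\fr{m}$.}
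\end{equation}
For an $A$-module~$X$, the space $X^{\fr{m}}=\{x\in X\mid\fr{m}x=0\}=\Hom_A(P,X)$ is an $A(\fr{m})$-module. The following is the computation behind Kashiwara's lemma and Blattner's irreducibility criterion~\cite{Blattner}.

\begin{lemma}\label{l_ind}
The right $A(\fr{m})$-module~$P$ is free, and the evaluation map $P\otimes_{A(\fr{m})}X^{\fr{m}}\to X$ is injective for every $A$-module~$X$.
\end{lemma}

\begin{proof}
The subspace $L_{\fr{m}}$ is the kernel of the map $L\to(\fr{m}/\fr{m}^2)^*$ that sends $\xi$ to the form $f\mapsto[f,\xi]\bmod\fr{m}$. So we can choose $\xi_1,\dots,\xi_s\in L$ lifting a basis of $L/L_{\fr{m}}$, and $f_1,\dots,f_s\in\fr{m}$ with $[f_i,\xi_j]\equiv\delta_{ij}\pmod{\fr{m}}$. Let $Y\subset X^{\fr{m}}$ be a subspace stable under~$L_{\fr{m}}$. We claim that
\begin{equation}\label{e_pbw}
\bigoplus_{\alpha\in\mathbf{N}^s}Y\to AY,\qquad(y_\alpha)\mapsto\sum_\alpha\xi^\alpha y_\alpha,
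\end{equation}
is bijective.

Let $Y_n$ be the span of the elements $\eta_1\dotsm\eta_ny$ with $\eta_j\in L$ and $y\in Y$, and put $Y_n=0$ for $n<0$. As $1\in L$, this is an increasing filtration, and it exhausts~$AY$. Modulo $Y_{n-1}$ the factors $\eta_j$ may be permuted, and the product vanishes if one of them lies in~$L_{\fr{m}}$. Hence \eqref{e_pbw} is surjective.

For $f\in\fr{m}$ we have
\[
f\eta_1\dotsm\eta_ny=\sum_j\eta_1\dotsm\eta_{j-1}[f,\eta_j]\eta_{j+1}\dotsm\eta_ny,
\]
where $[f,\eta_j]\in R=k\oplus\fr{m}$. By induction on~$n$, this shows that $\fr{m}Y_n\subset Y_{n-1}$ and that
\[
f_i\xi^\alpha y\equiv\alpha_i\xi^{\alpha-e_i}y\pmod{Y_{n-2}}\qquad\text{for $|\alpha|=n$.}
\]
It follows that $f^\beta$ sends $\sum_{|\alpha|\leq n}\xi^\alpha y_\alpha$ to $\beta!\,y_\beta$ when $|\beta|=n$. Hence \eqref{e_pbw} is injective.

Let $\bar{1}\in P$ be the class of~$1$. Applying the claim to $\bar{1}\cdot A(\fr{m})\subset P^{\fr{m}}$ shows that the elements $\xi^\alpha\bar{1}$ form a basis of $P$ over $A(\fr{m})$. Applying it to $Y=X^{\fr{m}}$ then gives the second assertion.
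\end{proof}

\begin{proposition}\label{p_red}
Suppose that the $K$-algebra $A_K(\fr{m})$ has the K\"unneth property for every finitely generated extension $K/k$ and every ideal $\fr{m}\subset R_K$ with $R_K/\fr{m}=K$. Then $A$ has the K\"unneth property.
\end{proposition}

\begin{proof}
Choose generators $a_1,\dots,a_d$ of~$R$. The derivations $\ad a_i$ commute. They are locally nilpotent on~$A$ because their squares kill~$L$. So they exponentiate to an inner action of $G=\mathbf{G}_a^d$, with $\mu$ sending the standard basis to $a_1,\dots,a_d$.

Let $X$ be an $A\otimes B$-module. By Lemma~\ref{l_av}(2), it suffices to show that $X_G$ is decomposable. By Lemma~\ref{l_av}(4), it carries a commuting action of a polynomial ring $S=k[c_1,\dots,c_d]$ such that $c_i-a_i$ acts as $\partial/\partial t_i\otimes1$, which is locally nilpotent. Lemma~\ref{l_par} now reduces us to the following claim. Let $K/k$ be finitely generated, let $\chi_1,\dots,\chi_d\in K$, and let $Z$ be an $A_K\otimes_KB_K$-module on which each $a_i-\chi_i$ is locally nilpotent. Then $Z$ is decomposable over~$K$.

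The hypothesis on~$Z$ passes to quotients, so by Lemma~\ref{l_formal}(2) we need only find a nonzero decomposable submodule when $Z\neq0$. Let $\fr{m}\subset R_K$ be generated by the elements $a_i-\chi_i$. They commute, so $Z^{\fr{m}}\neq0$; in particular $R_K/\fr{m}=K$. By assumption, the $A_K(\fr{m})\otimes_KB_K$-module $Z^{\fr{m}}$ is decomposable. The functor $P\otimes_{A_K(\fr{m})}-$ is exact by Lemma~\ref{l_ind}, and it preserves filtered colimits and external products. Hence $P\otimes_{A_K(\fr{m})}Z^{\fr{m}}$ is decomposable. By Lemma~\ref{l_ind} again, it is a nonzero submodule of~$Z$.
\end{proof}

\section{Proof of Main Theorem}\label{s_main}

\begin{theorem}\label{t_ac}
Every almost commutative algebra has the K\"unneth property.
\end{theorem}

\begin{proof}
The pair $(R,L)=(A_0,A_1)$ satisfies the conditions of Section~\ref{s_red}, and $L$ is a finitely generated right $R$-module. By Proposition~\ref{p_red} and~\eqref{e_dim}, we may assume that $A$ is generated by a finite-dimensional Lie subalgebra~$\fr{g}$ containing~$1$. We argue by induction on $\dim\fr{g}$, for all ground fields at once. The zero algebra is trivial to handle, so we regard $k=k\cdot1$ as a central ideal of~$\fr{g}$.

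\emph{Case 1: $\fr{g}/k$ is semisimple.} By Levi's theorem, $\fr{g}=k\oplus\fr{s}$ with $\fr{s}$ semisimple, and $A$ is a quotient of $U(\fr{s})$. We conclude by Example~\ref{e_hc} and Theorem~\ref{t_hc}.

\emph{Case 2: $\fr{g}$ has an abelian ideal $\fr{a}\supsetneq k$.} Let $R$ be the subalgebra generated by~$\fr{a}$, and put $L=\fr{g}R$. Since $[\fr{g},R]\subset R$, the conditions of Section~\ref{s_red} hold. Let $K$ and $\fr{m}$ be as in Proposition~\ref{p_red}. The map $\fr{g}_K\to L_K/L_K\fr{m}$ is surjective, and it kills the nonzero space $\fr{a}_K\cap\fr{m}$. By~\eqref{e_dim}, the inductive hypothesis applies to $A_K(\fr{m})$. We conclude by Proposition~\ref{p_red}.

\emph{Case 3: neither of the above holds.} Then $\fr{g}/k$ has a nonzero abelian ideal $\fr{n}/k$. The center of~$\fr{n}$ is an abelian ideal of~$\fr{g}$, so it equals~$k$. Write $\fr{n}=V\oplus k$. The commutator is a symplectic form on $V\neq0$, and $V$ generates a Weyl algebra $W\subset A$.

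Consider the Lie subalgebra $\fr{c}=\{\xi\in\fr{g}\mid[\xi,V]\subset V\}$. For any $\xi\in\fr{g}$, the $k$-component of $[\xi,-]\colon V\to V\oplus k$ equals $[v,-]$ for a unique $v\in V$. Hence $\fr{g}=V\oplus\fr{c}$. Compose $\ad\colon\fr{c}\to\fr{sp}(V)$ with the embedding of $\fr{sp}(V)$ in~$W$ by symmetrized quadratic elements. This gives a Lie homomorphism $\rho\colon\fr{c}\to W$ with $[\rho(\xi),v]=[\xi,v]$ for $v\in V$. The elements $\xi-\rho(\xi)$ commute with~$W$, and it follows that $\xi\mapsto\xi-\rho(\xi)$ is a Lie homomorphism $\fr{c}\to A$ fixing~$1$. Let $A'$ be the subalgebra generated by its image. The multiplication map $W\otimes A'\to A$ is surjective, and it is injective because $W$ is simple with center~$k$.

Since $\dim\fr{c}<\dim\fr{g}$, the algebra $A'$ has the K\"unneth property. We use it with $W\otimes B$ as the second algebra. By Lemma~\ref{l_formal}(1), it remains to show that $M\otimes N$ is decomposable for the pair $(A,B)$ whenever $M$ is an $A'$-module and $N$ is a $W\otimes B$-module. The Koszul resolution $W\otimes\Lambda^\bullet V\otimes W$ of the bimodule~$W$ yields a finite resolution of $M\otimes N$ by the external products $(M\otimes W)\otimes(\Lambda^jV\otimes N)$, as required.
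\end{proof}

The remaining step follows the pattern of \cite{Lunts,ELS}.

\begin{theorem}\label{t_gen}
Let $A$ be a quantization with the K\"unneth property. Then $\Db(A)$ is smooth, and there are a finitely generated $A$-module~$M$ and an integer~$n$ with
\[
\Db(A)=\langle M\rangle_n\qquad\text{and}\qquad\D(A)=\llangle M\rrangle_n.
\]
\end{theorem}

\begin{proof}
Let $\omega$ be as in Theorem~\ref{t_yz}, and write $(-)^\vee$ for either duality. Apply Proposition~\ref{p_fin} with $B=A^{\op}$ to the direct sum of the bimodule~$A$ and the cohomology modules of~$\omega$. We obtain a finitely generated left module~$M$, a finitely generated right module~$N$, and an integer~$n$ such that
\begin{equation}\label{e_diag}
A,\ \omega\in\langle M\otimes N\rangle_n\subset\Db(A\otimes A^{\op}).
\end{equation}
For any $X\in\D(A)$, the object $M\otimes(N\Lotimes_AX)$ is a sum of shifts of~$M$. Hence $X\simeq A\Lotimes_AX\in\llangle M\rrangle_n$.

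Next, define an exact functor~$\Psi$ from $\Db(A\otimes A^{\op})$ to bimodules over $\Db(A)$ by
\[
\Psi(Z)(X,Y)=\RHom_{A\otimes A^{\op}}(X\otimes Y^\vee,Z).
\]
By adjunction and biduality, $\Psi(\omega)(X,Y)\simeq\RHom_A(X,Y)$, so $\Psi(\omega)$ is the diagonal bimodule. Resolving $X$ and $Y^\vee$ by bounded above complexes of finite free modules, we also find
\begin{align*}
\Psi(M\otimes N)(X,Y)&\simeq\RHom_A(X,M)\otimes\RHom_{A^{\op}}(Y^\vee,N)\\
&\simeq\RHom_A(X,M)\otimes\RHom_A(N^\vee,Y).
\end{align*}
So $\Psi(M\otimes N)$ is representable, and \eqref{e_diag} shows that the diagonal bimodule is perfect.

Finally, fix $Y\in\Db(A)$. The same formulas give
\[
\RHom_A(-,Y)\in\llangle\RHom_A(-,M)\rrangle_n
\]
in the derived category of modules over $\Db(A)$. Both modules are compact. For a compact object~$C$, every compact object of $\llangle C\rrangle_n$ lies in $\langle C\rangle_n$ by \cite[Proposition~2.2.4]{BVdB}. Therefore $Y\in\langle M\rangle_n$.
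\end{proof}

\begin{proof}[Proof of Main Theorem]
The algebra $A$ is a quantization, by definition or by Lemma~\ref{l_hcq}. It has the K\"unneth property by Theorem~\ref{t_ac} or Theorem~\ref{t_hc}. Now apply Theorem~\ref{t_gen}.
\end{proof}

We end with two consequences.

\begin{corollary}\label{c_gldim}
Let $A$ be as in the Main Theorem. If $A$ has finite global dimension, then $A$ is perfect as an $A\otimes A^{\op}$-module.
\end{corollary}

\begin{proof}
The left and right global dimensions of a noetherian ring agree. So the modules $M$ and~$N$ in~\eqref{e_diag} are perfect, and hence so is $M\otimes N$.
\end{proof}

\begin{corollary}
Let $A$ be as in the Main Theorem. Suppose that a reductive group~$\Gamma$ acts algebraically on~$A$ and preserves a filtration that makes $A$ a quantization. Then $\Db(A^\Gamma)$ has a strong generator and is smooth.
\end{corollary}

\begin{proof}
The algebra $\gr(A^\Gamma)=(\gr A)^\Gamma$ is finitely generated, so $A^\Gamma$ is a quantization. By the Reynolds operator, any $A^\Gamma\otimes B$-module~$X$ is a summand of the restriction of $A\otimes_{A^\Gamma}X$. Restriction preserves decomposability by Lemma~\ref{l_formal}(1). Thus $A^\Gamma$ has the K\"unneth property, and Theorem~\ref{t_gen} applies.
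\end{proof}

\end{document}
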